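\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\fa}{\mathfrak{f}}
\newcommand{\so}{\mathfrak{s}}
\newcommand{\zf}{z^{\fa}}
\newcommand{\zs}{z^{\so}}
\newcommand{\wf}{w^{\fa}}
\newcommand{\ws}{w^{\so}}
\newcommand{\Rf}{R^{\fa}}
\newcommand{\Rs}{R^{\so}}
\newcommand{\Ef}{E^{\fa}}
\newcommand{\Es}{E^{\so}}
\newcommand{\ff}{f^{\fa}}
\newcommand{\fs}{f^{\so}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
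\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Sharp Stability Barriers for Multirate GARK Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work determines when a multirate generalized-structure additively
partitioned Runge--Kutta (MrGARK) method can be unconditionally stable on the
two-dimensional linear test problem. Roberts, Loffeld, Sarshar, Woodward, and
Sandu proved that decoupled methods cannot. For the complex test problem we
remove the decoupling hypothesis: a telescopic method with two or more
micro-steps is never A-stable, whatever its order and coupling, and for any
other pair of base methods at most one multirate ratio can be A-stable. This
follows from a necessary and sufficient condition for a fast and a slow
stability function to admit a coupling that is stable near the origin. For the
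real test problem we show that a decoupled method is not even A(0)-stable unless
both of its stability functions equal one at infinity. Finally, we derive
compound-fast methods of every order $2s-1$ which show that the first barrier is
sharp. For all multirate ratios they are A-stable on the real problem, and they
are A$(\alpha)$-stable on the complex problem with $\alpha\to90^\circ$ as
$s\to\infty$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Differential equations from applications often combine processes whose natural
timesteps are far apart. If the right-hand side is split accordingly,
\begin{equation}\label{eq:ode}
  y'=f(y)=\ff(y)+\fs(y),\qquad y(t_0)=y_0\in\R^d,
\end{equation}
a multirate method can advance the slow part $\fs$ with a macro-step $H$ and the
fast part $\ff$ with $M$ micro-steps of size $h=H/M$. Frequently the splitting
is by components, so that $\ff$ drives one group of variables and $\fs$ drives
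the rest. For stiff problems both parts are treated implicitly, in the hope that
$H$ can be chosen by accuracy alone. Whether this hope can be met is the subject
of this paper.

A scalar equation does not capture the stability of a partitioned method, and
since the work of Gear \cite{gear74,gearwells} the usual model has been a
$2\times2$ linear system with one fast and one slow component. Particular
schemes have been analyzed on this and related models, including backward Euler
\cite{sand,verhoeven}, Runge--Kutta \cite{kvaerno,hundsdorfer}, and Rosenbrock
schemes \cite{savcenco08}. More recently, Bachmann et al.\ \cite{bachmann}
computed spectral radii for multirate Runge--Kutta methods with interpolation.
They observed that unconditional stability is lost on a strongly coupled
oscillatory model. On the positive side, the multi-adaptive Galerkin methods of
Logg \cite{logg} have arbitrary order and are contractive on monotone problems.
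Up to a diagonal scaling, this covers the non-triangular real $2\times2$
problems, but all micro-steps must be solved for together with the slow
variables.

The closest work is that of Roberts, Loffeld, Sarshar, Woodward, and Sandu
\cite{roberts}, which is set in the GARK framework of Sandu and G\"unther
\cite{sandu,guenther}. They distinguish a real and a complex version of the
two-dimensional (2D) problem, and they prove the following barrier: \emph{a
consistent decoupled GARK method is not A-stable for the real 2D problem}, and
hence not for the complex one. Here, decoupled means that fast and slow stages
never have to be solved for simultaneously. The theorem leaves out all coupled
methods, among them the compound-fast methods of orders two to four derived in
the same paper.

In this work, we settle the coupled case for both test problems and strengthen
the decoupled one. Theorem~\ref{thm:main} characterizes the pairs of fast and
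slow stability functions that can be coupled stably near the origin in the
complex case. Its consequence, Corollary~\ref{cor:multirate}, is a barrier for
multirate methods with no hypothesis on the coupling. Theorem~\ref{thm:decoupled}
turns the barrier of \cite{roberts} into an explicit stepsize restriction, which
is present even when all eigenvalues are real. Theorems~\ref{thm:real} and
\ref{thm:sector} show that the new barrier disappears as soon as the test
matrices are real or are confined to a sector. The methods used for this have
arbitrarily high order, and their implicit systems do not grow with $M$.
Table~\ref{tab:summary} collects the results.

\begin{table}[ht]
\centering
\small
\begin{tabular}{l|l|l}
 Property & Decoupled methods & Arbitrary coupling\\ \hline
 Real 2D A$(\alpha)$-stable & only if $R(\infty)=1$ (Cor.~\ref{cor:A0})
   & exist (Thm.~\ref{thm:real})\\
 Real 2D A-stable & none \cite{roberts} & exist (Thm.~\ref{thm:real})\\
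 Complex 2D A$(\alpha)$-stable & only if $R(\infty)=1$ (Cor.~\ref{cor:A0})
   & exist (Thm.~\ref{thm:sector})\\
 Complex 2D A-stable & none \cite{roberts} & none (Cor.~\ref{cor:multirate})
\end{tabular}
\caption{Telescopic methods with $M\ge2$ and base stability function $R$, for
$0\le\alpha<\pi/2$. Each existence statement holds with arbitrarily high order
and for all $M$ at once.}
\label{tab:summary}
\end{table}

The paper is organized in the following way. Section~\ref{sec:gark} recalls the
method classes. The barriers are proved in Section~\ref{sec:stability}, and the
new methods are derived and analyzed in Section~\ref{sec:methods}.
Section~\ref{sec:conclusion} summarizes the results and lists what remains open.
Some scalar estimates are deferred to Appendix~\ref{app:radau}.

\section{Multirate GARK Methods}
\label{sec:gark}

A GARK method \cite{sandu} for \eqref{eq:ode} has $s^{\fa}$ fast stages and
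$s^{\so}$ slow stages, and computes
\begin{equation}\label{eq:gark}
\begin{aligned}
 Y^{\sigma}_i&=y_n+H\sum_j \mathbf{A}^{\sigma\fa}_{i,j}\,\ff(Y^{\fa}_j)
   +H\sum_j \mathbf{A}^{\sigma\so}_{i,j}\,\fs(Y^{\so}_j),
   \qquad\sigma\in\{\fa,\so\},\\
 y_{n+1}&=y_n+H\sum_j \mathbf{b}^{\fa}_j\,\ff(Y^{\fa}_j)
   +H\sum_j \mathbf{b}^{\so}_j\,\fs(Y^{\so}_j).
\end{aligned}
\end{equation}
Thus a scheme is a GARK method whenever its output, and every argument of $\ff$
and $\fs$, equals $y_n$ plus $H$ times a fixed linear combination of the
function values. All coefficients are real. The method is \emph{consistent} if
the entries of $\mathbf{b}^{\fa}$ and of $\mathbf{b}^{\so}$ each sum to one. We
write $\Rf$ and $\Rs$ for the stability functions of the Runge--Kutta methods
$(\mathbf{A}^{\fa\fa},\mathbf{b}^{\fa})$ and
$(\mathbf{A}^{\so\so},\mathbf{b}^{\so})$.

The method is \emph{decoupled} if its stages can be arranged in groups, each
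purely fast or purely slow, such that every group depends only on itself and on
earlier groups.

\subsection{Standard MrGARK}

In a standard MrGARK method \cite{guenther},
$(\mathbf{A}^{\so\so},\mathbf{b}^{\so})$ is one step of a slow base method, and
$(\mathbf{A}^{\fa\fa},\mathbf{b}^{\fa})$ is $M$ steps of a fast base method. If
the latter has stability function $R$, then
\begin{equation}\label{eq:RfM}
  \Rf(z)=R(z/M)^M .
\end{equation}
The coupling blocks are arbitrary and may depend on $M$. The method is
\emph{telescopic} if the two base methods coincide.

\subsection{Compound-fast MrGARK}

A compound-fast method \cite{verhoeven,savcenco07,roberts} applies an $s$-stage
base method $(A,b,c)$ to the whole system and then repeats the integration of
the fast part. Starting from $\widetilde y_0=y_n$, and for $\lambda=1,\dots,M$,
\begin{equation}\label{eq:cf}
\begin{aligned}
 Y_i&=y_n+H\sum_j a_{i,j}\,f(Y_j),\\
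 Y_i^{\lambda}&=\widetilde y_{\lambda-1}+h\sum_j a_{i,j}\,\ff(Y^{\lambda}_j)
   +H\sum_j a^{\fa\so,\lambda}_{i,j}\,\fs(Y_j),\\
 \widetilde y_{\lambda}&=\widetilde y_{\lambda-1}
   +h\sum_i b_i\,\ff(Y_i^{\lambda}),\qquad
 y_{n+1}=\widetilde y_M+H\sum_i b_i\,\fs(Y_i).
\end{aligned}
\end{equation}
This is a telescopic GARK method, and \eqref{eq:RfM} holds for it as well. We
use the term MrGARK for both families.

\section{Multirate Linear Stability Analysis}
\label{sec:stability}

\subsection{2D Test Problem}

Let $\Ef=\diag(1,0)$ and $\Es=\diag(0,1)$. The 2D test problem is
$y'=\Lambda y$, split as $\ff(y)=\Ef\Lambda y$ and $\fs(y)=\Es\Lambda y$. Write
\[
 Z=H\Lambda=\begin{bmatrix}\zf&\ws\\ \wf&\zs\end{bmatrix},
 \qquad p=\wf\ws .
\]
A step of \eqref{eq:gark} multiplies $y_n$ by the stability matrix
\begin{equation}\label{eq:R2}
 R_2(Z)=I+\Phi(Z)Z,\qquad \Phi(Z)=B^T(I-\mathcal{A})^{-1}E,
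\end{equation}
where $\one$ denotes a vector of ones and
\[
 \mathcal{A}=\begin{bmatrix}\zf\mathbf{A}^{\fa\fa}&\ws\mathbf{A}^{\fa\so}\\
   \wf\mathbf{A}^{\so\fa}&\zs\mathbf{A}^{\so\so}\end{bmatrix},\qquad
 B=\begin{bmatrix}\mathbf{b}^{\fa}&0\\0&\mathbf{b}^{\so}\end{bmatrix},\qquad
 E=\begin{bmatrix}\one&0\\0&\one\end{bmatrix}.
\]
A diagonal similarity transformation of $Z$ induces the same transformation of
$R_2(Z)$. For a consistent method, $R_2$ is analytic near $0$ and
\begin{equation}\label{eq:basic}
 R_2(Z)=I+Z+O(\|Z\|^2),\qquad
 R_2(\diag(\zf,\zs))=\diag(\Rf(\zf),\Rs(\zs)).
\end{equation}

Let $\C^-$ be the closed left half-plane. As in \cite{roberts}, $\M$ is the set
of complex $2\times2$ matrices whose diagonal entries and eigenvalues lie in
$\C^-$ and whose purely imaginary eigenvalues (including zero) are semisimple.
For $0\le\alpha<\pi/2$, let $W_\alpha=\{z:\Re z\le-|z|\cos\alpha\}$. Let
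$\M_\alpha$ consist of those matrices in $\M$ whose diagonal entries and
eigenvalues lie in $W_\alpha$.

\begin{definition}[2D stability]
A GARK method is \emph{stable at $Z$} if $R_2(Z)$ is defined and power bounded.
It is \emph{complex 2D A-stable} if it is stable on $\M$, and \emph{complex 2D
A$(\alpha)$-stable} if it is stable on $\M_\alpha$. The \emph{real} versions
require this for real matrices only. The method is \emph{locally stable} if it
is stable on $\{Z\in\M:\|Z\|\le r\}$ for some $r>0$.
\end{definition}

Local stability is a much weaker requirement than complex 2D A-stability.

Several stability matrices below are rank-one perturbations of a single rate
one. If $Z$ has eigenvalues $\lambda_1,\lambda_2$, and
$\psi[\lambda_1,\lambda_2]$ denotes a divided difference, then
\begin{equation}\label{eq:divdiff}
 \psi(Z)_{1,1}=\psi(\lambda_1)+(\zf-\lambda_1)\,\psi[\lambda_1,\lambda_2].
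\end{equation}

\begin{lemma}[Rank-one test]\label{lem:rankone}
Let $G$ and $K$ be rational functions without poles in $\C^-$ such that
$G(0)=1$, $K(0)=0$, and $|G|<1$ on $\C^-\setminus\{0\}$. For $|\mu|\ge1$, set
$\psi_\mu=K/(\mu-G)$ on $\C^-\setminus\{0\}$ and $\psi_\mu(0)=0$. Let
$0\ne Z\in\M$ and $\eps\in\C$. If $|\eps\,\psi_\mu(Z)_{1,1}|<1$ for all
$|\mu|\ge1$, then $T=G(Z)+\eps\Ef K(Z)$ is power bounded.
\end{lemma}

\begin{proof}
If $Z$ is invertible and $|\mu|\ge1$, then
\[
 \det(\mu I-T)=\det(\mu I-G(Z))\,\bigl(1-\eps\,\psi_\mu(Z)_{1,1}\bigr)\ne0 .
\]
If $Z$ is singular, its eigenvalues are $0$ and $\tau=\tr Z\neq0$. Then $T$
fixes the kernel of $Z$, and taking the trace shows that its other eigenvalue is
$\mu=G(\tau)+\eps K(\tau)\zf/\tau$. If $|\mu|\ge1$, we would have
$\eps\,\psi_\mu(Z)_{1,1}=\eps\,\psi_\mu(\tau)\zf/\tau=1$. Hence $|\mu|<1$.
\end{proof}

\subsection{A Barrier for Arbitrary Couplings}

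The dissipation of the slow method is measured by $\delta(y)=1-|\Rs(iy)|$, which
is an even analytic function of real $y$ near $0$. Our main result says that
$\Rf$ and $\Rs$ must agree up to and including the first dissipative term, and
that locally nothing more is required.

\begin{theorem}[Necessary and sufficient condition for local stability]
\label{thm:main}
Let $\Rf$ and $\Rs$ be the stability functions of two consistent Runge--Kutta
methods. There is a consistent, locally stable GARK method with these fast and
slow stability functions if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\delta\equiv0$ and $\Rf\equiv\Rs$;
\item[(ii)] $\delta(y)=c_0y^{2m}+O(y^{2m+2})$ with $c_0>0$ and $m\ge1$, and
  $\Rf(z)-\Rs(z)=O(z^{2m+1})$.
\end{enumerate}
\end{theorem}

We prove necessity here and sufficiency in Section~\ref{sec:sharp}. The
mechanism is the familiar square-root splitting of a perturbed Jordan block
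\cite{kato}, which also underlies Krein's theory of colliding imaginary
eigenvalues. We apply it at the scale of $\Rf-\Rs$, where the coupling
coefficients drop out.

\begin{proof}[Proof of necessity]
Stability at $Z=iyI$ gives $\delta(y)\ge0$ for small $y$. Let
$e(y)=\Rf(iy)-\Rs(iy)$. It suffices to show that, for each $L>0$,
\begin{equation}\label{eq:claim}
 \delta(y)\ge L\,|e(y)|\qquad\text{for all sufficiently small }y .
\end{equation}
Indeed, by analyticity, \eqref{eq:claim} gives (i) if $\delta\equiv0$ and (ii)
otherwise.

Suppose that $y_k\to0$ and $\delta(y_k)<L|e_k|$, where $e_k=e(y_k)$. Then
$e_k\ne0$ and $e_k\to0$. After passing to a subsequence,
$e_k/|e_k|\to\omega$ with $|\omega|=1$. For a real number $t$ to be chosen,
consider
\[
 Z_k=iy_kI+it\,|e_k|\,X,\qquad X=\begin{bmatrix}1&1\\-1&-1\end{bmatrix}.
\]
The derivative of $R_2$ is continuous and equals the identity map at $0$, and
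$\Rs(iy_k)\to1$. Hence \eqref{eq:basic} gives
\begin{align*}
 R_2(Z_k)&=\diag(\Rf(iy_k),\Rs(iy_k))+it|e_k|X+o(|e_k|)\\
 &=\Rs(iy_k)\Bigl(I+|e_k|\bigl(\omega\Ef+itX+o(1)\bigr)\Bigr).
\end{align*}
The matrix $\omega\Ef+itX$ has trace $\omega$ and determinant $-it\omega$. Its
eigenvalues are therefore $\omega/2\pm\sqrt{u}$ with $u=\omega^2/4+it\omega$.
Choose the sign of $t$ so that $\Re(it\omega)\ge0$. Then
\[
 2(\Re\sqrt u)^2=|u|+\Re u\ge|t|-\tfrac12 .
\]
We can thus fix $t$ such that one eigenvalue $\nu$ has $\Re\nu>L$. For large
$k$, the spectral radius satisfies
\[
 \rho(R_2(Z_k))\ge(1-L|e_k|)\bigl(1+|e_k|(\Re\nu+o(1))\bigr)>1 .
\]
Now multiply the off-diagonal entries of $Z_k$ by $\theta\in(0,1)$. The
resulting matrix has imaginary diagonal entries and the distinct imaginary
eigenvalues $i(y_k\pm t|e_k|\sqrt{1-\theta^2})$, so it belongs to $\M$. For
$\theta$ close to $1$ the spectral radius of $R_2$ still exceeds one. Since
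$Z_k\to0$, this contradicts local stability.
\end{proof}

\begin{corollary}[Multirate barrier]\label{cor:multirate}
Let the consistent fast and slow base methods of an MrGARK method have stability
functions
\[
 e^z+C^{\sigma}z^{q^{\sigma}+1}+O(z^{q^{\sigma}+2}),\qquad C^\sigma\ne0,\quad
 \sigma\in\{\fa,\so\}.
\]
If the method is complex 2D A-stable, or merely locally stable, then
\[
 q^{\fa}=q^{\so}=:q\qquad\text{and}\qquad M^{q}=C^{\fa}/C^{\so}.
\]
Hence, for given base methods and regardless of the coupling, at most one
multirate ratio can be complex 2D A-stable. For a telescopic method, that ratio
is $M=1$.
\end{corollary}

\begin{proof}
Since $\delta(y)=O(y^{q^{\so}+1})$, both cases of Theorem~\ref{thm:main} give
$\Rf-\Rs=O(z^{q^{\so}+2})$. By \eqref{eq:RfM}, the leading term of
$\Rf(z)-e^z$ is $C^{\fa}M^{-q^{\fa}}z^{q^{\fa}+1}$. It must therefore equal
$C^{\so}z^{q^{\so}+1}$.
\end{proof}

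The exceptional ratio can occur. Take an A-stable fast base method, let the slow
base method consist of $M$ steps of it, and couple the two as the single rate
method with step $h$.

\begin{remark}[Real systems]
Subtracting a small positive multiple of $I$ from the matrices in the proof
shows that the instability also occurs when the diagonal entries and eigenvalues
all have negative real parts. Separating real and imaginary parts then gives a
real system with two fast and two slow variables. The full system and both
subsystems are asymptotically stable, and the numerical solution grows. Such
systems exist with $\|H\Lambda\|$ arbitrarily small.
\end{remark}

\begin{remark}[Other one-step methods]
The proof of necessity uses only \eqref{eq:basic} and analyticity near $0$. It
therefore applies to any one-step multirate scheme with these properties. This
includes the limit $\Rf(z)=e^z$ of exact fast integration, which is never
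locally stable when $\Rs$ is rational.
\end{remark}

\subsection{Sharpness of the Condition}
\label{sec:sharp}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
For $\zeta=x+iy\to0$, the mean value theorem gives
\begin{equation}\label{eq:logR}
 \log|\Rs(\zeta)|=\log|\Rs(iy)|+x\,(1+o(1)).
\end{equation}
In case (i), this shows that the single rate method, for which
$R_2(Z)=\Rs(Z)$, is locally stable. Assume (ii) from now on, and put
$K=\Rf-\Rs$.

\emph{Construction.} For a constant $C>0$, define a modified right-hand side
$g=g^{\fa}+\fs$ implicitly by
\[
 g^{\fa}(y)=(1-C)\,\ff(y)+C\,\ff\bigl(y+H\fs(y+Hg(y))-H\fs(y)\bigr).
\]
Apply both Runge--Kutta methods to $y'=g(y)$, starting from $y_n$. Form
$y_{n+1}$ by adding to $y_n$ the $g^{\fa}$ part of the increment of the fast
method and the $\fs$ part of the increment of the slow method. Each evaluation
of $g$ amounts to two fast and two slow stages, so this is a consistent GARK
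method. On the test problem, $Hg(y)=\widehat Zy$ and
\[
 R_2(Z)=\Rs(\widehat Z)+\Ef K(\widehat Z),\qquad
 \widehat Z=(I-C\,\Ef Z\Es Z)^{-1}Z .
\]
For diagonal $Z$ we have $\widehat Z=Z$, so the fast and slow stability
functions are the prescribed ones. In general $\widehat Z$ has the same second
row as $Z$, and direct expansion gives
\begin{equation}\label{eq:hatZ}
 (1-Cp)\det(\zeta I-\widehat Z)=\det(\zeta I-Z)-Cp\,\zeta^2 .
\end{equation}
Let $Z\in\M$ with $\|Z\|\le r$. We shall fix $C$ first and then take $r$ small.
Constants in $O(r)$ may depend on $C$.

\emph{The eigenvalue equation.} Let $R_2(Z)v=\mu v$ with $v\ne0$. Since $\mu$ is
near $1$, we can write $\mu=\Rs(\zeta)$ with $\zeta=O(r)$. Define functions
$\eta$ and $\chi$, analytic near $(0,0)$, by
\[
 \Rs(\zeta)-\Rs(z)=(\zeta-z)\,\eta(\zeta,z),\qquad
 \frac{K(z)}{\eta(\zeta,z)}=\frac{K(\zeta)}{\eta(\zeta,\zeta)}
   +(\zeta-z)\,\chi(\zeta,z).
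\]
Then $\eta(0,0)=1$ and $\chi(0,0)=0$. The vector
$u=\eta(\zeta,\widehat Z)v\ne0$ satisfies
\[
 (\zeta I-\widehat Z)u=\Ef\Bigl(\frac{K(\zeta)}{\eta(\zeta,\zeta)}\,u
   +\chi(\zeta,\widehat Z)(\zeta I-\widehat Z)u\Bigr).
\]
The second component of the left side thus vanishes. Solving for the first
component gives $(\zeta I-\widehat Z)u=k\Ef u$ with $k=K(\zeta)(1+O(r))$. Hence
$\det(\zeta I-\widehat Z)=k(\zeta-\zs)$, and by \eqref{eq:hatZ},
\begin{equation}\label{eq:eig}
 \det(\zeta I-Z)-Cp\,\zeta^2=\kappa\,(\zeta-\zs),\qquad
 |\kappa|\le2|K(\zeta)| .
\end{equation}

\emph{No eigenvalue has $|\mu|\ge1$ and $\zeta\ne0$.} Suppose otherwise, and
write $\zeta=x+iy$. By \eqref{eq:logR} and (ii), $x\ge c_0y^{2m}/4$. Thus $x>0$,
and $|\zeta|^{2m}$ is at most a constant times $x$. It follows that
\[
 |\kappa|\le\Gamma x|\zeta|,
\]
where $\Gamma$ depends only on $\Rf$ and $\Rs$. We fix $C=9(\Gamma+1)^2$.

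Put $D_1=\zeta-\zf$, $D_2=\zeta-\zs$, and $L_i=\zeta-\lambda_i$, where
$\lambda_1,\lambda_2$ are the eigenvalues of $Z$. These four numbers have real
part at least $x$ and modulus $O(r)$. If $x\ge|\zeta|/2$, then
$|\det(\zeta I-Z)|=|L_1L_2|\ge|\zeta|^2/4$, while the other two terms in
\eqref{eq:eig} are $O(r)|\zeta|^2$. This is impossible for small $r$.

If $x<|\zeta|/2$, then $\theta=-C\zeta^2$ satisfies
\[
 \Re\theta\ge\tfrac12C|\zeta|^2,\qquad |\Im\theta|\le2Cx|\zeta|,\qquad
 |\theta|\le\tfrac12 .
\]
Let $S=D_1+D_2=L_1+L_2$. Because $p=D_1D_2-L_1L_2$, equation \eqref{eq:eig} can
be written as
\begin{equation}\label{eq:parallel}
 (1-\theta)\,\frac{L_1L_2}{S}+\theta\,\frac{D_1D_2}{S}=\kappa\,\frac{D_2}{S}.
\end{equation}
Set $\rho_D=|D_2|/|S|$ and $\rho_L=\max_i|L_i|/|S|\ge\frac12$. We have
$|D_1D_2/S|=O(r)\rho_D$ and $|L_1L_2/S|=O(r)\rho_L^2$. Moreover, the identity
\[
 \Re\frac{D_1D_2}{S}=\frac{|D_2|^2\Re D_1+|D_1|^2\Re D_2}{|S|^2}
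\]
and its analog for $L_1,L_2$ give $\Re(D_1D_2/S)\ge x\rho_D^2$ and
$\Re(L_1L_2/S)\ge x\rho_L^2$. For small $r$, the real parts of the two terms on
the left of \eqref{eq:parallel} are therefore at least
\[
 \tfrac14x\rho_L^2\ge\tfrac1{16}x\qquad\text{and}\qquad
 \tfrac12Cx|\zeta|^2\rho_D^2-x|\zeta|\rho_D ,
\]
respectively. The right side has modulus at most $\Gamma x|\zeta|\rho_D$. With
$t=|\zeta|\rho_D$ we obtain
\[
 \tfrac12Ct^2-(\Gamma+1)\,t+\tfrac1{16}\le0 .
\]
This is impossible, since the discriminant $(\Gamma+1)^2-C/8$ is negative.

\emph{The eigenvalue $\mu=1$.} If $\zeta=0$, then \eqref{eq:eig} forces
$\det Z=0$. For $Z=0$ we have $R_2=I$. Otherwise $\widehat Z$ has rank one and
trace $\hat\tau=\tr Z/(1-Cp)\ne0$, so
\[
 \tr R_2(Z)-2=\Rs(\hat\tau)-1+K(\hat\tau)\,\widehat Z_{1,1}/\hat\tau
 =\hat\tau\,(1+O(r))\ne0 .
\]
The eigenvalue $1$ is thus simple, and $R_2(Z)$ is power bounded.
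\end{proof}

One might expect stability on all of $\M$ to force $\Rf\equiv\Rs$. By
Theorem~\ref{thm:main}, it does when the slow method is nondissipative, as the
Gauss methods are. In general it does not.

\begin{example}[An A-stable method with $\Rf\not\equiv\Rs$]\label{ex:global}
Let $y^{(1)},\dots,y^{(4)}$ be four successive backward Euler steps of size $H$
for \eqref{eq:ode}, starting from $y_n$. Define
\[
 v=H\sum_{k=1}^4(-1)^k\binom4k\sum_{l=1}^k\ff(y^{(l)}),\qquad
 \xi=v+H\ff(y_n+\xi)-H\ff(y_n),\qquad y_{n+1}=y^{(1)}+\frac{\xi}{20}.
\]
This is a consistent GARK method. With $G(z)=1/(1-z)$ and $K=(G-1)^4$,
\[
 R_2(Z)=G(Z)+\frac{\Ef K(Z)}{20(1-\zf)},\qquad\text{so that}\qquad
 \Rf(z)-\Rs(z)=\frac{z^4}{20(1-z)^5}.
\]
For $z\in\C^-$ and $|\mu|\ge1$ we have $|G-1|\le1$ and
$|\mu-G|\ge(1-|G|^2)/2\ge|G-1|^2/2$. The function $\psi=\psi_\mu$ of
Lemma~\ref{lem:rankone} is therefore continuous on $\C^-$, and
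\[
 |\psi|\le2,\qquad |\psi'|\le\frac{12}{|1-z|^2}\le12,\qquad |(z\psi)'|\le8 .
\]
By \eqref{eq:divdiff},
\[
 |\psi(Z)_{1,1}|=\bigl|\zf\psi[\lambda_1,\lambda_2]+\psi(\lambda_1)
  +\psi(\lambda_2)-(z\psi)[\lambda_1,\lambda_2]\bigr|
 \le12(1+|\zf|)<20\,|1-\zf| .
\]
Lemma~\ref{lem:rankone} shows that the method is complex 2D A-stable.
\end{example}

\subsection{Decoupled Methods}

The barrier of \cite{roberts} is obtained on an undamped oscillator. Adding
damping, and using Markov's inequality as is customary for explicit and
splitting methods \cite{jeltsch,blanes}, gives a quantitative and stronger
statement. Let $\varphi^{\fa}(z)=(\Rf(z)-1)/z$, so that $\varphi^{\fa}(0)=1$.

\begin{theorem}[Stepsize restriction for decoupled methods]\label{thm:decoupled}
Consider a consistent decoupled GARK method, and let
$s_*=\min(s^{\fa},s^{\so})$. Let $x\ge0$ and $W>0$. If the method is stable at
\[
 Z=\begin{bmatrix}-x&w\\-w&0\end{bmatrix}\qquad\text{for all }0\le w\le W,
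\]
then $W^2\,|\varphi^{\fa}(-x)|\le4s_*^2$. The same holds with the two
partitions exchanged.
\end{theorem}

\begin{proof}
By \eqref{eq:R2} and the Schur complement formula,
\[
 \det\Phi(Z)=\frac{1}{\det(I-\mathcal A)}\,
 \det\begin{bmatrix}I-\mathcal A&E\\-B^T&0\end{bmatrix}.
\]
For a decoupled method, $I-\mathcal A$ is block triangular after reordering the
stages, and its diagonal blocks do not involve $\wf$ or $\ws$. Hence
$\det(I-\mathcal A)$ is independent of $\wf$ and $\ws$. In the bordered
determinant, $\wf$ occurs only in the $s^{\so}$ slow rows, and each nonzero term
of the expansion uses one of these rows for the last column. The degree in $\wf$
is therefore at most $s^{\so}-1$. Likewise, the degree in $\ws$ is at most
$s^{\fa}-1$. By invariance under diagonal similarity, $\det\Phi$ is a polynomial
in $p$ of degree at most $s_*-1$.

For the given matrices it follows that
\[
 \Pi(w^2):=\det(I-R_2(Z))=w^2\det\Phi(Z)
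\]
defines a polynomial $\Pi$ of degree at most $s_*$, with
$\Pi'(0)=\varphi^{\fa}(-x)$. A real $2\times2$ matrix $T$ with $\rho(T)\le1$
satisfies $0\le\det(I-T)\le4$. Thus $|\Pi-2|\le2$ on $[0,W^2]$. Markov's
inequality states that a polynomial of degree $k$ bounded by $1$ on $[-1,1]$ has
its derivative bounded by $k^2$ there. After rescaling, it gives
$|\Pi'(0)|\le4s_*^2/W^2$.
\end{proof}

For $x=0$ the theorem gives $W\le2s_*$, which contains the barrier of
\cite{roberts}. The constant is optimal. Indeed, $s_*$ steps of size $H/s_*$ of
Lie splitting with one-stage base methods have as stability matrix a power of a
matrix with determinant $1$ and trace $2-w^2/s_*^2$, and so are stable for
$w<2s_*$.

\begin{corollary}[A(0) barrier]\label{cor:A0}
If a consistent decoupled GARK method is real 2D A$(\alpha)$-stable for some
$0\le\alpha<\pi/2$, then $\Rf(\infty)=\Rs(\infty)=1$.
\end{corollary}

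\begin{proof}
For $x>0$, the matrices of Theorem~\ref{thm:decoupled} have real eigenvalues and
lie in $\M_0$ when $w\le x/2$. Taking $W=x/2$ gives
\begin{equation}\label{eq:cfl}
 x\,|1-\Rf(-x)|\le16s_*^2 .
\end{equation}
Now let $x\to\infty$, and repeat the argument for the slow partition.
\end{proof}

In a standard MrGARK method $s_*\le s^{\so}$, which does not depend on $M$. For
L-stable base methods, \eqref{eq:cfl} therefore limits the product of the
\emph{macro}-step and the \emph{fast} decay rate to about $16(s^{\so})^2$,
however many micro-steps are taken.

\begin{remark}[The exception is genuine]
Fix $\alpha<\pi/2$ and let $\gamma=1/\cos\alpha$. The base method with
$a_{1,1}=a_{2,1}=a_{2,2}=\gamma$, $a_{1,2}=0$, and $b=(0,1)^T$ has stability
function $R(z)=1+z/(1-\gamma z)^2$. Lie splitting with this base method is
decoupled. For real $0\ne Z\in\M_\alpha$ it gives
$\det R_2=R(\zf)R(\zs)\in(0,1)$ and
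\[
 0\le\det(I-R_2)=\frac{\det Z}{(1-\gamma\zf)^2(1-\gamma\zs)^2}
 \le\frac{\det Z}{\gamma^2(\tr Z)^2}\le\frac14 .
\]
Hence $\det(I+R_2)=2+2\det R_2-\det(I-R_2)>0$. By the Schur--Cohn criterion, the
method is real 2D A$(\alpha)$-stable.
\end{remark}

\section{Compound-Fast Radau IIA Methods}
\label{sec:methods}

We now construct methods that are stable on the real problem and on sectors. Let
$(A,b,c)$ be the $s$-stage Radau IIA method. We use the following facts
\cite[Sections IV.3--IV.5]{hairer}. It is a collocation method of order $2s-1$
and stage order $s$, with $c_s=1$, and its quadrature rule is exact for degree
$2s-2$. It is A-stable, with stability function $R=P/Q$, where
\begin{equation}\label{eq:pade}
 Q(z)=\sum_{k=0}^sq_k(-z)^k,\qquad
 P(z)=\sum_{k=0}^{s-1}\Bigl(1-\frac ks\Bigr)q_kz^k,\qquad
 q_k=\binom sk\frac{(2s-1-k)!}{(2s-1)!}.
\end{equation}
The denominator $Q(z)=\det(I-zA)$ has no zeros in $\C^-$.

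\subsection{Coupling and Order}

Let $\ell_1,\dots,\ell_s$ be the Lagrange polynomials of degree $s-1$ for the
nodes $c_1,\dots,c_s$. The \emph{compound-fast Radau IIA method} is
\eqref{eq:cf} with
\begin{equation}\label{eq:coupling}
 a^{\fa\so,\lambda}_{i,j}=\sum_{k=1}^s\ell_k(t_i^\lambda)\,a_{k,j},\qquad
 t_i^\lambda=\frac{\lambda-1+c_i}{M}.
\end{equation}
The slow information is thus interpolated through the stages only, without using
$y_n$. The coefficients are bounded uniformly in $\lambda$ and $M$. A step costs
one Radau IIA step for the full system and $M$ sequential Radau IIA steps for
the fast part. For $s=1$ this is compound-fast backward Euler with constant
interpolation, a scheme of the type studied in \cite{verhoeven,hundsdorfer}. For
$s=2$, where $c=(\frac13,1)^T$, we obtain
\[
 A^{\fa\so,\lambda}=\frac14\begin{bmatrix}
  2t_1^\lambda+1&2t_1^\lambda-1\\ 2t_2^\lambda+1&2t_2^\lambda-1\end{bmatrix}.
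\]

\begin{theorem}[Order]\label{thm:order}
For every $M$, the compound-fast Radau IIA method has order $2s-1$ on
\eqref{eq:ode}.
\end{theorem}

\begin{proof}
Write the exact solution through $y_n$ as $y(t)=y_n+u(t)+v(t)$ for
$0\le t\le H$, where $u'=\ff(y)$, $v'=\fs(y)$, and $u(0)=v(0)=0$. The compound
step is Radau IIA applied to this system for $(u,v)$. Its slow increment is
therefore $v(H)+O(H^{2s})$, and its stages $V_i=H\sum_ja_{i,j}\fs(Y_j)$ equal
$v(c_iH)+O(H^{s+1})$. The interpolant $\hat v(t)=\sum_i\ell_i(t/H)V_i$
consequently satisfies $\hat v-v=O(H^s)$, and its derivatives are bounded as
$H\to0$.

For any fixed smooth matrix function $F$,
\begin{equation}\label{eq:orth}
 \int_0^HF\hat v\,dt=H\sum_ib_iF(c_iH)V_i+O(H^{2s})=\int_0^HFv\,dt+O(H^{2s}).
\end{equation}
The first equality is the quadrature error. The second is the local error of
Radau IIA when the equation $\xi'=F(t)v$ is appended to the system.

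The micro-steps are $M$ Radau IIA steps for
$\hat u'=\ff(y_n+\hat u+\hat v(t))$ with $\hat u(0)=0$. Hence
$\widetilde y_M=y_n+\hat u(H)+O(H^{2s})$. Let $\Psi$ be the fundamental matrix
of $\xi'=\partial_y\ff(y(t))\,\xi$ with $\Psi(0)=I$. Linearization gives
\[
 \hat u(H)-u(H)=\Psi(H)\int_0^H\Psi(t)^{-1}\,\partial_y\ff(y(t))\,
   (\hat v-v)\,dt+O(H^{2s+1}),
\]
which is $O(H^{2s})$ by \eqref{eq:orth}. The local error is thus $O(H^{2s})$.
\end{proof}

\subsection{Stability Matrix}

We use the known representation of Radau IIA as a discontinuous Galerkin method;
see, for example, \cite{makridakis}. Scale the macro-step to $[0,1]$ and let
$N(t)=\prod_k(1-t/c_k)$. Then $N(0)=1$, $N(1)=0$, and $N$ is orthogonal on
$[0,1]$ to all polynomials of degree at most $s-2$.

On the test problem, let $Y(t)=\sum_i\ell_i(t)Y_i=(U(t),V(t))^T$ and
$\Delta=y_n-Y(0)$. The collocation polynomial is $Y+N\Delta$. Its derivative and
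$ZY$ have degree at most $s-1$ and agree at the $s$ nodes. Therefore
\begin{equation}\label{eq:dg}
 Y'+N'\Delta=ZY,\qquad Y(1)=R(Z)y_n .
\end{equation}
Moreover, $\Delta=J(Z)y_n$ for a rational function $J$ with denominator $Q$ and
$J(\infty)=1$. The stage order gives $J(z)=O(z^s)$, and so
\[
 J(z)=\frac{q_s(-z)^s}{Q(z)} .
\]

\begin{lemma}\label{lem:R2cf}
The compound-fast Radau IIA method has the stability matrix
\begin{equation}\label{eq:R2cf}
 R_2(Z)=R(Z)+\eps(\zf)\,\Ef J(Z),\qquad
 \eps(z)=\frac{R(z/M)^M-R(z)}{J(z)} .
\end{equation}
\end{lemma}

\begin{proof}
The slow output is $V(1)$. Since $\sum_k\ell_k=1$, the fast output comes from
$M$ Radau IIA steps for
\[
 u'=\zf u+\ws V=\zf u+(U'-\zf U)+\Delta_1N',\qquad u(0)=U(0)+\Delta_1 ,
\]
where we used \eqref{eq:dg}. Collocation reproduces the polynomial $U$ exactly.
By linearity, the fast output is $U(1)+\eps(\zf)\Delta_1$, where $\eps(z)$ is
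the result of $M$ steps for $\xi'=z\xi+N'$ with $\xi(0)=1$. Taking $Z$ diagonal
and comparing with \eqref{eq:RfM} identifies $\eps$.
\end{proof}

The following bounds are proved in Appendix~\ref{app:radau}. They do not depend
on $M$.

\begin{lemma}\label{lem:estimates}
Let $z\in\C^-$ and $x=-\Re z$.
\begin{enumerate}
\item[(a)] $|R(z)|<1$ if $z\ne0$. Also, $|J(z)|\le\min(1,|z|)$ and
  $|J(z/M)|\le|J(z)|$.
\item[(b)] If $z$ is real, then $|R(z)|+|J(z)|\le1$.
\item[(c)] If $z\in W_\alpha$, then
  \[
   |e^z-R(z)|\le\frac{1-e^{-x}}{2\sqrt s\,\cos\alpha},\qquad
   |\eps(z)|\le\frac{1-e^{-x}}{\sqrt s\,\cos\alpha}.
  \]
\item[(d)] If $z$ is real, then $|\eps(z)|\le2(1-e^{-x})/\sqrt{s^2+4}<1$.
\end{enumerate}
\end{lemma}

\subsection{Real 2D Stability}

\begin{theorem}[Real 2D A-stability]\label{thm:real}
For all $s\ge1$ and $M\ge1$, the compound-fast Radau IIA method is real 2D
A-stable.
\end{theorem}

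\begin{proof}
Let $0\ne Z\in\M$ be real, and put $x=-\zf$ and $\eps=\eps(-x)$.

Suppose first that $p\ge0$. Then $Z$ is triangular or diagonally similar to a
symmetric matrix. Take $G=R$ and $K=J$ in Lemma~\ref{lem:rankone}. The entry
$\psi_\mu(Z)_{1,1}$ is a convex combination of values of $\psi_\mu$ on
$(-\infty,0]$, and these have modulus at most one by
Lemma~\ref{lem:estimates}(b). Since $|\eps|<1$, the method is stable at $Z$.

If $p<0$, a diagonal similarity lets us assume $\wf=-\ws$. Then
$Y^TZY\le-xU^2$. Integration by parts and the orthogonality of $N$ give
$\int_0^1N'Y\,dt=-Y(0)$. Multiplying \eqref{eq:dg} by $2Y^T$ and integrating, we
find
\[
 |Y(1)|^2+|\Delta|^2-|y_n|^2=2\int_0^1Y^TZY\,dt\le-2x\|U\|^2 ,
\]
where $\|\cdot\|$ is the norm of $L^2(0,1)$. Expanding $U$ in Legendre
polynomials shows that $|U(1)|\le s\|U\|$. Since $y_{n+1}=Y(1)+\eps\Ef\Delta$,
\[
 |y_{n+1}|^2\le|y_n|^2-\Bigl((1-\eps^2)\Delta_1^2
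   -2s|\eps|\,|\Delta_1|\,\|U\|+2x\|U\|^2\Bigr).
\]
The quadratic form in parentheses is nonnegative if
$s^2\eps^2\le2x(1-\eps^2)$. By the Cauchy--Schwarz inequality,
$(1-e^{-x})^2=(\int_0^xe^{-t}dt)^2\le x/2$. Lemma~\ref{lem:estimates}(d)
therefore gives
\[
 \eps^2(s^2+2x)\le\frac{4}{s^2+4}\Bigl(\frac{s^2x}{2}+2x\Bigr)=2x ,
\]
which is the required inequality. Hence $R_2(Z)$ is a contraction.
\end{proof}

\subsection{Complex 2D Stability}

By Corollary~\ref{cor:multirate}, these methods are not complex 2D A-stable when
$M\ge2$. They come arbitrarily close in angle.

\begin{theorem}[Complex 2D A$(\alpha)$-stability]\label{thm:sector}
Let $0\le\alpha<\pi/2$ and $\sigma=\sin(\pi/4-\alpha/2)$. If
$\sqrt s>52\,\sigma^{-4}$, then the compound-fast Radau IIA method is complex 2D
A$(\alpha)$-stable for every $M$.
\end{theorem}

\begin{proof}
Let $\beta=\alpha/2+\pi/4$, so that
$\sigma=\cos\beta=\sin(\beta-\alpha)\le\cos\alpha$. For $z\in W_\beta$ and
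$x=-\Re z$, parts (a) and (c) of Lemma~\ref{lem:estimates} give
\[
 1-|R(z)|\ge\frac{1-e^{-x}}{2},\qquad
 |J(z)|\le\frac{\min(1,x)}{\sigma}\le\frac{2(1-e^{-x})}{\sigma}.
\]
Thus $\psi=J/(\mu-R)$ is bounded by $F=4/\sigma$ on $W_\beta$, uniformly for
$|\mu|\ge1$.

Let $0\ne Z\in\M_\alpha$ have eigenvalues with $|\lambda_1|\le|\lambda_2|$. The
disk with center $\lambda_2$ and radius $\sigma|\lambda_2|$ lies in
$W_\beta\setminus\{0\}$. We claim that
\[
 |\psi[\lambda_1,\lambda_2]|\le\frac{4F}{\sigma|\lambda_2|}.
\]
This is immediate if $|\lambda_1-\lambda_2|\ge\sigma|\lambda_2|/2$, and it
follows from Cauchy's estimate for $\psi'$ otherwise. Next,
$\sigma|\zf|\le|\Re\zf|\le|\Re\tr Z|\le2|\lambda_2|$, so
$|\zf-\lambda_1|\le3|\lambda_2|/\sigma$. By \eqref{eq:divdiff},
\[
 |\psi(Z)_{1,1}|\le F\,(1+12\sigma^{-2})\le52\,\sigma^{-3}.
\]
Since $|\eps(\zf)|\le1/(\sigma\sqrt s)$, Lemma~\ref{lem:rankone} completes the
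proof.
\end{proof}

The bound on $s$ is crude. Its purpose is to show that
Corollary~\ref{cor:multirate} fails for every angle below $90^\circ$.

\begin{remark}[Scalar test problem]
The stability function $R_1(\zf,\zs)$ for
$y'=\lambda^{\fa}y+\lambda^{\so}y$ is an eigenvalue of $R_2$ at the matrix with
rows $(\zf,\zf)$ and $(\zs,\zs)$ \cite{roberts}. With $z=\zf+\zs$,
\eqref{eq:R2cf} gives $R_1=R(z)+\eps(\zf)\,\zf J(z)/z$, which tends to zero when
either argument tends to infinity. The methods of Theorem~\ref{thm:sector} are
therefore also scalar L$(\alpha)$-stable in the sense of \cite{roberts}.
\end{remark}

\section{Conclusions}
\label{sec:conclusion}

We have shown that the obstacle to complex 2D A-stability is the difference in
accuracy between the fast and the slow integration. No choice of coupling can
compensate for it. The precise requirement near the origin is that the two
stability functions agree through the first dissipative term, and taking smaller
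steps in one partition of a telescopic method always violates it.

For the real 2D problem, it is the coupling that decides. Decoupled methods with
damping at infinity have a stepsize restriction even on non-oscillatory
problems. A single coupled macro-step, however, is enough for unconditional
stability at any order and any multirate ratio.

Some questions remain. Theorem~\ref{thm:main} is an equivalence for local
stability. We have not characterized the pairs $(\Rf,\Rs)$ that admit a coupling
stable on all of $\M$, and Example~\ref{ex:global} shows that such pairs need
not be equal. For real systems, the barrier holds in dimension four and fails in
dimension two, while dimension three is open. It would also be useful to know
the actual stability angles of \eqref{eq:coupling} for small $s$, and whether
Theorem~\ref{thm:real} has a high-order analog with a diagonally implicit base
method.

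\appendix
\section{Estimates for Radau IIA Methods}
\label{app:radau}

\begin{proof}[Proof of Lemma~\ref{lem:estimates}]
(a) The polynomial $|Q(iy)|^2-|P(iy)|^2$ has degree $2s$ and is $O(y^{2s})$, so
it equals $q_s^2y^{2s}$. Together with the maximum principle, this gives $|R|<1$
on $\C^-\setminus\{0\}$.

We next show that all coefficients of $|Q(iy)|^2=\sum_{k=0}^sd_ky^{2k}$ are
positive. Clearly $d_0=1$ and $d_s=q_s^2$. Ramanujan's product formula
\cite{bailey}, \cite[Section 4.3]{erdelyi} states that
\[
 {}_1F_1(a;b;z)\,{}_1F_1(a;b;-z)
 =\sum_{k\ge0}\frac{(a)_k(b-a)_k}{(b)_k(b)_{2k}}\,\frac{z^{2k}}{k!},
\]
where $(\cdot)_k$ is the rising factorial. Set $a=-s$ and let $b\to1-2s$. The
coefficients of degree at most $2s-2$ on both sides are continuous in this
limit, and ${}_1F_1(a;b;-z)$ becomes $Q(z)$. Hence
\[
 d_k=\frac{(-1)^k(-s)_k(1-s)_k}{(1-2s)_k\,(1-2s)_{2k}\,k!}>0,
 \qquad 0\le k\le s-1 .
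\]
It follows that $|J(iy)|^2=q_s^2/\sum_kd_ky^{2k-2s}$ increases with $|y|$. Since
$q_s\le1$, it is at most $\min(1,y^{2s})\le\min(1,y^2)$. The functions $J(z)$,
$J(z)/z$, and $J(z/M)/J(z)$ are bounded and analytic on $\C^-$, and they have
modulus at most one on the imaginary axis. The maximum principle gives the
remaining claims.

(b) By \eqref{eq:pade}, $|P(-x)|+q_sx^s\le Q(-x)$.

(c) Use the scalar version of \eqref{eq:dg} with $y_n=1$. The function
$\xi(t)=e^{zt}-Y(t)$ satisfies $\xi'=z\xi+J(z)N'$ and $\xi(0)=J(z)$. Variation
of constants and one integration by parts give
\begin{equation}\label{eq:epsinf}
 e^z-R(z)=\eps_\infty(z)J(z),\qquad
 \eps_\infty(z)=z\int_0^1e^{zt}N(1-t)\,dt .
\end{equation}
The polynomial $N'+sN/(1-t)$ has degree at most $s-2$, so it is orthogonal to
$N$. Therefore
\[
 \int_0^1\frac{N(t)^2}{1-t}\,dt=-\frac1s\int_0^1NN'\,dt=\frac1{2s}.
\]
Also, for $x>0$,
\[
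 \int_0^1te^{-2xt}\,dt\le\int_0^1\!\!\int_0^te^{-x(t+t')}\,dt'\,dt
 =\frac{(1-e^{-x})^2}{2x^2}.
\]
The Cauchy--Schwarz inequality now shows that, on $W_\alpha$,
\begin{equation}\label{eq:omega}
 |\eps_\infty(z)|\le\omega\,(1-e^{\Re z})
\end{equation}
with $\omega=1/(2\sqrt s\cos\alpha)$. Since $|J|\le1$, this proves the first
bound.

Suppose that \eqref{eq:omega} holds, for some $\omega$, at both $z$ and $z/M$.
Telescoping and using (a), we obtain
\[
 |R(z/M)^M-e^z|\le|\eps_\infty(z/M)|\,|J(z/M)|\sum_{k=0}^{M-1}e^{-kx/M}
 \le\omega\,(1-e^{-x})\,|J(z)| .
\]
Adding \eqref{eq:epsinf} and dividing by $|J(z)|$ yields
\begin{equation}\label{eq:twoomega}
 |\eps(z)|\le2\omega\,(1-e^{-x}),
\end{equation}
which is the second bound.

(d) For $s=1$ we have $e^{-x}\le R(-x/M)^M\le R(-x)$. Hence
$|\eps(-x)|\le|\eps_\infty(-x)|\le(1-e^{-x})/2$, which suffices. For $s=2$, the
claim is (c) with $\alpha=0$. For $s\ge3$, we insert Rodrigues' formula
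\[
 N(1-t)=\frac{(-1)^{s-1}}{(s-1)!}\,\frac{d^{s-1}}{dt^{s-1}}
   \bigl(t^s(1-t)^{s-1}\bigr)
\]
into \eqref{eq:epsinf} and integrate by parts. With $1-t\le e^{-t}$, this gives
\[
 |\eps_\infty(-x)|=\frac{x^s}{(s-1)!}\int_0^1t^s(1-t)^{s-1}e^{-xt}\,dt
 \le\frac{s\,x^s}{(x+s-1)^{s+1}} .
\]
Since $1-e^{-x}\ge x/(1+x)\ge x/(x+s-1)$, the bound \eqref{eq:omega} holds on
the negative real axis with
\[
 \omega=\max_{x\ge0}\frac{s\,x^{s-1}}{(x+s-1)^s}
 =\frac1s\Bigl(1-\frac1s\Bigr)^{s-2}\le\frac{e^{-1/3}}{s}
 \le\frac1{\sqrt{s^2+4}} .
\]
The maximum is attained at $x=(s-1)^2$. Now apply \eqref{eq:twoomega}.
\end{proof}

\end{document}
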